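\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.7cm,top=2.7cm,right=2.7cm,bottom=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\chain}[2]{#1\langle #2\rangle}

\begin{document}

\title[The size-Ramsey number of powers of paths]{An exponential bound for the size-Ramsey number of powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size-Ramsey number $\hat{r}_q(H)$ is the least number of edges in a graph that contains a monochromatic copy of $H$ however its edges are coloured with $q$ colours. In 2019, Clemens, Jenssen, Kohayakawa, Morrison, Mota, Reding and Roberts proved that $\hat{r}_2(P_n^k)$ is linear in $n$, where $P_n^k$ is the $k$th power of a path, and asked for the best constant. Their argument gives a constant that is at least doubly exponential in $k$. We determine the growth of this constant up to a constant factor in the exponent, for any fixed number of colours: $\hat{r}_q(P_n^k)=2^{\Theta(k)}n$. The same holds for clique blow-ups of trees of bounded degree.
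\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ and $H$ be graphs and let $q\ge 2$. The notation $\Gamma\to_q H$ means that each colouring of $E(\Gamma)$ with $q$ colours has a monochromatic copy of $H$. The Ramsey number $R_q(k)$ is the least $m$ with $K_m\to_q K_k$. Following Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, the \emph{size-Ramsey number} of $H$ is
$$
\hat{r}_q(H)=\min\{|E(\Gamma)| : \Gamma\to_q H\}.
$$

This note is about the graph $P_n^k$, the \emph{$k$th power} of the path $P_n$. Its vertex set is $[n]=\{1,\dots,n\}$, and two vertices are adjacent when they differ by at most $k$. The case $k=1$ is well understood. Beck~\cite{Beck} proved in 1983 that $\hat{r}_2(P_n)=O(n)$, and Dudek and Pra\l{}at~\cite{DP} found a short proof based on depth-first search. By results of Krivelevich~\cite{Kri} and of Beke, Li and Sahasrabudhe~\cite{BLS}, we have $\hat{r}_q(P_n)=\Theta(q^2\log q)\,n$ for large $n$.

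Clemens, Jenssen, Kohayakawa, Morrison, Mota, Reding and Roberts~\cite{CJK} proved that $\hat{r}_2(P_n^k)=O_k(n)$, and they asked for the best constant~\cite[Question~4.1]{CJK}. Linearity was extended to any number of colours by Han, Jenssen, Kohayakawa, Mota and Roberts~\cite{HJK}. It was later extended to graphs of bounded degree and treewidth~\cite{KLWY,BKM}, to induced copies~\cite{HS}, and to hypergraphs~\cite{LPY}. The constants coming from these proofs are very large. In~\cite{CJK} the host graph is built from disjoint cliques, a monochromatic subclique is chosen in each of them, and the K\H{o}v\'ari--S\'os--Tur\'an theorem is applied between the subcliques. The subcliques must have size exponential in $k$, so the original cliques are doubly exponential. For more colours this step is iterated. To the best of our knowledge, no bound that is singly exponential in $k$ was known, even for $q=2$.

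We prove such a bound for every $q$, and it has the right form. Throughout, we put
$$
C_q=212\,q^2\,2^q\log_2 q .
$$

\begin{theorem}\label{thm:main}
For all $q\ge 2$ and $n>k\ge 2$,
$$
\frac{R_q(k+1)-1}{4(k+1)}\cdot n\ \le\ \hat{r}_q(P_n^k)\ \le\ 2^{C_qk}\,n .
$$
\end{theorem}

Erd\H{o}s~\cite{Erd} showed that $R_2(k+1)>2^{(k+1)/2}$. Hence, for fixed $q$ and $k\to\infty$, we get $\hat{r}_q(P_n^k)=2^{\Theta(k)}n$ uniformly in $n>k$. In other words, the best constant lies between two fixed powers of the Ramsey number of the largest clique in $P_n^k$. We do not find its exact value, and we have not optimized $C_q$.

The method also applies to trees. Let $T\boxtimes K_k$ be the graph obtained from $T$ by replacing each vertex with a clique of size $k$ and each edge with a complete bipartite graph.

\begin{theorem}\label{thm:trees}
Let $q,\Delta,n\ge 2$ and $k\ge 1$. If $T$ is a tree with $n$ vertices and maximum degree at most $\Delta$, then $\hat{r}_q(T\boxtimes K_k)\le 2^{C_q\Delta k}\,n$.
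\end{theorem}

Our proof follows the plan of Dudek and Pra\l{}at~\cite{DP}. They use depth-first search to turn the absence of a long path in one colour into two large sets with no edge of that colour between them, and they intersect the sets obtained for the different colours. We run the search on an auxiliary graph whose vertices are monochromatic books. If two books of the same colour are not adjacent there, then the intersection of their pages has essentially no $K_k$ of that colour. Repeating this inside the intersections removes the colours one at a time, until we reach a large clique with no monochromatic $K_k$, which is impossible. The saving comes from the fact that the pages of a book make up a proportion $2^{-O(k)}$ of a clique, whereas a monochromatic subclique may have only logarithmic size. As in~\cite{CJK}, the host graph is a blow-up of a power of a sparse random graph. All results below hold for every $n$ in the stated range, so no asymptotics are needed.

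\section{Proof of Theorem~\ref{thm:main}}\label{sec:paths}

Let $n$, $M$ and $N$ be positive integers such that $n$ divides $N$. We call a graph $F$ on $[N]$ \emph{$(n,M)$-thin} if there are a partition $[N]=W_1\cup\dots\cup W_m$ with $m\le N/n$ and sets $B_1,\dots,B_m\subseteq [N]$ such that
\begin{itemize}
\item $W_i\subseteq B_i$ and $|B_i|\le Mn$ for every $i$, and
\item every edge of $F$ joins a vertex of $W_i$ to a vertex of $B_i$, for some $i$.
\end{itemize}

The first lemma is the observation of Dudek and Pra\l{}at~\cite[Lemma~2.1]{DP}, applied at many moments of the search instead of one.\footnote{Related arguments are due to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} and to Pokrovskiy~\cite{Pok}.}

\begin{lemma}\label{lem:dfs}
If $M\ge 2$, then every graph $F$ on $[N]$ with no copy of $P_n$ is $(n,M)$-thin.
\end{lemma}

\begin{proof}
We keep the vertices split into a set $U$, a path $P$ and a set $W$, starting from $U=[N]$. If $P$ is empty, then any vertex of $U$ is moved to $P$. If the last vertex of $P$ has a neighbour in $U$, then one such neighbour is removed from $U$ and appended to $P$. Otherwise the last vertex of $P$ is moved to $W$. We stop when $W=[N]$. A vertex enters $W$ only when it has no neighbour in $U$, and $U$ never grows. So at all times $F$ has no edge between $U$ and $W$. Also, $P$ always has fewer than $n$ vertices.

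List the vertices in the order in which they enter $W$, and cut the list into consecutive sets $W_1,\dots,W_{N/n}$ of size $n$. Let $B_i$ consist of $W_i$ and the vertices that lie on $P$ just after the last vertex of $W_i$ has entered $W$. Then $|B_i|\le 2n$. Consider an edge $xy$ such that $x$ enters $W$ before $y$, and let $x\in W_i$. At the moment when $B_i$ is defined, $y$ is not in $U$. Thus $y$ lies on $P$ or in $W$, and in the latter case $y\in W_i$. Either way $y\in B_i$.
\end{proof}

Next we describe the random graph. It is convenient to generate it by permutations. Part~(i) below is a standard first moment estimate. Part~(ii) is in the spirit of the theorem of Alon and Chung~\cite{AC} that dense subgraphs of expanders contain long paths.

\begin{lemma}\label{lem:random}
Let $N=6M^2n$ and $D=13M^4$. There are permutations $\sigma_1,\dots,\sigma_D$ of $[N]$ with the following two properties:
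\begin{enumerate}
\item[(i)] for every $B\subseteq[N]$ with $|B|\le Mn$, at most $n/M$ vertices $y$ satisfy $\sigma_a(y)\in B$ for more than $D/M$ indices $a$,
\item[(ii)] for every $(n,M)$-thin graph $F$ on $[N]$, there are at most $4ND^2/M$ triples $(y,a,b)\in[N]\times[D]^2$ such that $\sigma_a(y)$ and $\sigma_b(y)$ are equal or adjacent in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $y$ is \emph{$B$-heavy} if $\sigma_a(y)\in B$ for more than $D/M$ indices $a$. Choose the permutations independently and uniformly at random. Fix sets $B$ and $Y$ with $|B|\le Mn$ and $|Y|>n/M$, and let $h=\lceil D|Y|/M\rceil\ge 13M^2n$. If all vertices of $Y$ are $B$-heavy, then $\sigma_a(y)\in B$ for at least $h$ pairs $(y,a)\in Y\times [D]$. Any $h$ given pairs do so with probability at most $(|B|/N)^h$. Hence all vertices of $Y$ are $B$-heavy with probability at most
$$
\binom{D|Y|}{h}\left(\frac{|B|}{N}\right)^h\le (eM)^h(6M)^{-h}\le 2^{-13M^2n}.
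$$
There are at most $4^N=2^{12M^2n}$ choices of $B$ and $Y$, so (i) holds with positive probability.

We now deduce (ii) from (i). Let $W_i$ and $B_i$ be as in the definition of a thin graph. For each $i$, we count the triples with $\sigma_a(y)\in W_i$ and $\sigma_b(y)\in B_i$. Those in which $y$ is $B_i$-heavy number at most $(n/M)D^2$. For the others, there are at most $|W_i|D$ choices of $(y,a)$ and then at most $D/M$ choices of $b$. Summing over $i$ gives at most $2ND^2/M$ triples. Every triple in (ii) is among these, possibly after exchanging $a$ and $b$.
\end{proof}

Suppose that the edges of a complete graph are coloured. A \emph{book of colour $c$} is a pair $(K,Y)$ of disjoint vertex sets such that all edges inside $K$, and all edges between $K$ and $Y$, have colour $c$. We call $K$ the \emph{spine} and $Y$ the set of \emph{pages}. The next lemma is the argument of Erd\H{o}s and Szekeres~\cite{ES}, with weights on the vertices.

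\begin{lemma}\label{lem:book}
Let $q,k\ge 2$ and $R=q^{qk}$. Colour the edges of a complete graph with $q$ colours, and let $\mu$ be a measure on its vertices that gives each vertex mass at most $1/t$. Then every set $X$ with $\mu(X)>R/t$ contains a book $(K,Y)$ with $|K|=k$ and $\mu(Y)\ge \mu(X)/R-1/t$.
\end{lemma}

\begin{proof}
Let $X_0=X$. For $i=1,\dots,qk$, pick $x_i\in X_{i-1}$. Split $X_{i-1}\setminus\{x_i\}$ according to the colour of the edge to $x_i$, and let $X_i$ be a class of largest measure and $c_i$ its colour. Then $\mu(X_i)\ge(\mu(X_{i-1})-1/t)/q$. Since $q\ge2$, this gives
$$
\mu(X_i)+\frac1t\ge \frac1q\left(\mu(X_{i-1})+\frac1t\right).
$$
So $\mu(X_i)\ge\mu(X)/R-1/t>0$ for all $i\le qk$, and the process never runs out of vertices. Some colour occurs $k$ times among the $c_i$. The corresponding vertices $x_i$ form $K$, and we take $Y=X_{qk}$.
\end{proof}

For a tree $T$, let $\chain{T}{k}$ be the following graph. It consists of disjoint cliques of size $k$, one for each vertex of $T$ and one for each edge of $T$, and the clique of an edge is completely joined to the cliques of its two ends. Both of our upper bounds follow from the next statement.

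\begin{proposition}\label{prop:host}
Let $q,k\ge 2$ and $n\ge1$, and put
$$
R=q^{qk},\qquad M=R^{2^{q+2}},\qquad N=6M^2n .
$$
There is a graph $\Gamma$ with at most $2^{C_qk}n$ edges and maximum degree at most $2^{C_qk}$ that has the following property. If $T$ is a tree with at least one edge, and every graph on $[N]$ with no copy of $T$ is $(n,M)$-thin, then $\Gamma\to_q\chain{T}{k}$.
\end{proposition}

\begin{proof}
Take $D=13M^4$ and $\sigma_1,\dots,\sigma_D$ from Lemma~\ref{lem:random}. Let $G$ be the graph on $[N]$ whose edges are the pairs $\{y,\sigma_a(y)\}$ with $\sigma_a(y)\ne y$. Put
$$
Q=M^{10q}\qquad\text{and}\qquad t=kQ^2M .
$$
The maximum degree of $G$ is at most $2D$, so a ball of radius $2q$ in $G$ has at most $(2D+1)^{2q}\le Q$ vertices. The graph $\Gamma$ has vertex set $[N]\times[t]$, and distinct vertices $(x,u)$ and $(x',u')$ are adjacent if $x$ and $x'$ are at distance at most $2q$ in $G$. Its maximum degree is at most $Qt\le M^{53q}=2^{C_qk}$, and
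$$
|E(\Gamma)|\le \frac{Nt\cdot Qt}{2}=3k^2M^{50q+4}\,n\le M^{53q}\,n=2^{C_qk}\,n .
$$

For $z\in[N]$ and $0\le j\le q$, we define a probability measure $\mu_z^j$ on $V(\Gamma)$. The measure $\mu_z^0$ is uniform on $\{z\}\times[t]$, and for $j\ge1$,
\begin{equation}\label{eq:mu}
\mu_z^{j}=\frac1D\sum_{a=1}^D\mu^{j-1}_{\sigma_a^{-1}(z)} .
\end{equation}
Each of these measures gives every vertex mass at most $1/t$. Let $A_z^j$ be the support of $\mu_z^j$. If $(x,u)\in A_z^j$, then $x$ is within distance $q$ of $z$ in $G$. In particular, $A_z^j$ is a clique of $\Gamma$.

Suppose that $E(\Gamma)$ has been coloured with $q$ colours and that there is no monochromatic copy of $\chain{T}{k}$. For $0\le i\le q$, let $\gamma_i=R^{4-2^{i+2}}$. Then
\begin{equation}\label{eq:gamma}
\gamma_0=1,\qquad \gamma_{i+1}=\gamma_i^2/R^4,\qquad \gamma_i\ge\gamma_q=R^4/M .
\end{equation}
The symbol $\E$ will denote the average over uniformly chosen $y,z\in[N]$ and $a,b\in[D]$, as indicated by the subscript.

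\bigskip

\noindent\emph{Claim.} For every $0\le i\le q$, there are a set $J$ of $i$ colours and sets $X_z\subseteq A_z^{q-i}$, $z\in[N]$, such that no $X_z$ contains a monochromatic $K_k$ whose colour is in $J$, and
$$
\E_z\,\mu_z^{q-i}(X_z)\ge\gamma_i .
$$

\smallskip

\noindent\emph{Proof of the claim.} For $i=0$, take $J=\emptyset$ and $X_z=A_z^q$. Suppose that $J$ and the sets $X_z$ have been found for some $i<q$, and write $j=q-i$.

We are going to reserve pairwise disjoint sets of size $k$, one after another. There will be at most one set $K_z\subseteq A_z^j$ for each $z\in[N]$, and at most one set $L_{zz'}\subseteq A_z^j\cap A_{z'}^j$ for each unordered pair of distinct $z,z'\in[N]$. Let $Z$ be the union of the sets reserved so far. If $K_z$ meets some $A_y^\ell$, then $z$ is within distance $2q$ of $y$. If $L_{zz'}$ meets $A_y^\ell$, then so are both $z$ and $z'$. Thus at most $Q+\binom Q2\le Q^2$ reserved sets meet $A_y^\ell$, and at every stage
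\begin{equation}\label{eq:Z}
\mu_y^\ell(Z)\le kQ^2/t=1/M\qquad\text{for all $y\in[N]$ and $0\le\ell\le q$.}
\end{equation}

\smallskip

\emph{Step 1: the books.} Go through the vertices $z\in[N]$ in turn. If $\mu_z^j(X_z\setminus Z)>R/t$, then apply Lemma~\ref{lem:book} to find a book $(K_z,Y_z)$ in $X_z\setminus Z$, and reserve $K_z$. Its colour is not in $J$, because $K_z\subseteq X_z$. Otherwise put $Y_z=\emptyset$ and reserve nothing. In both cases, by~\eqref{eq:Z},
$$
\mu_z^j(Y_z)\ge\frac{\mu_z^j(X_z)-1/M}{R}-\frac1t\ge\frac{\mu_z^j(X_z)}{R}-\frac2M .
$$
By~\eqref{eq:gamma}, it follows that $\E_z\,\mu_z^j(Y_z)\ge\gamma_i/(2R)$. The books of some colour $c\notin J$ contribute at least a proportion $1/q$ of this average. Redefine $Y_z=\emptyset$ whenever the book at $z$ has a different colour. Now
\begin{equation}\label{eq:beta}
\E_z\,\mu_z^j(Y_z)\ge\beta,\qquad\text{where}\quad \beta=\frac{\gamma_i}{2qR}.
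\end{equation}

\smallskip

\emph{Step 2: the auxiliary graph.} We define a graph $F$ on $[N]$ by going through the pairs of distinct $z,z'\in[N]$ in turn. If $(Y_z\cap Y_{z'})\setminus Z$ contains a $K_k$ of colour $c$, then we reserve one such clique as $L_{zz'}$ and make $zz'$ an edge of $F$. From now on, $Z$ denotes the final union of the reserved sets. Since $Z$ only grew during the process, we have the following:
\begin{equation}\label{eq:free}
\text{if $z\ne z'$ and $zz'\notin E(F)$, then $(Y_z\cap Y_{z'})\setminus Z$ has no $K_k$ of colour $c$.}
\end{equation}

If $zz'\in E(F)$, then $K_z$, $K_{z'}$ and $L_{zz'}$ are cliques of colour $c$, and all edges between $L_{zz'}$ and $K_z\cup K_{z'}$ have colour $c$. The reserved sets are pairwise disjoint, so a copy of $T$ in $F$ would give a copy of $\chain{T}{k}$ in colour $c$. Hence $F$ has no copy of $T$, and so it is $(n,M)$-thin.

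\smallskip

\emph{Step 3: the intersections.} For $y\in[N]$ and $v\in V(\Gamma)$, let $f_y(v)$ be the proportion of indices $a\in[D]$ such that $v\in Y_{\sigma_a(y)}$. Since each $\sigma_a$ is a permutation, \eqref{eq:mu} and~\eqref{eq:beta} give
$$
\E_y\int f_y\,d\mu_y^{j-1}=\E_{y,a}\,\mu_y^{j-1}\big(Y_{\sigma_a(y)}\big)=\E_z\,\mu_z^j(Y_z)\ge\beta .
$$
By the Cauchy--Schwarz inequality, and because $R^2\ge 8q^2$,
\begin{equation}\label{eq:CS}
\E_{y,a,b}\,\mu_y^{j-1}\big(Y_{\sigma_a(y)}\cap Y_{\sigma_b(y)}\big)=\E_y\int f_y^2\,d\mu_y^{j-1}\ge\beta^2\ge2\gamma_{i+1}.
\end{equation}
Call a triple $(y,a,b)$ \emph{good} if $\sigma_a(y)$ and $\sigma_b(y)$ are distinct and not adjacent in $F$. By Lemma~\ref{lem:random}(ii), the triples that are not good contribute at most $4/M$ to the left-hand side of~\eqref{eq:CS}. For each $y$, choose a good triple $(y,a,b)$ for which $\mu_y^{j-1}(Y_{\sigma_a(y)}\cap Y_{\sigma_b(y)})$ is largest, and set
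$$
X'_y=\big(Y_{\sigma_a(y)}\cap Y_{\sigma_b(y)}\cap A_y^{j-1}\big)\setminus Z .
$$
If $y$ is in no good triple, then set $X'_y=\emptyset$. From \eqref{eq:CS}, \eqref{eq:Z} and~\eqref{eq:gamma} we obtain
$$
\E_y\,\mu_y^{j-1}(X'_y)\ge 2\gamma_{i+1}-\frac4M-\frac1M\ge\gamma_{i+1}.
$$
Each $X'_y$ is a subset of some $X_z$, so it has no monochromatic $K_k$ whose colour is in $J$. By~\eqref{eq:free}, it has no $K_k$ of colour $c$ either. Thus $J\cup\{c\}$ and the sets $X'_y$ are as required for $i+1$, which proves the claim.

\bigskip

Finally, apply the claim with $i=q$. For some $z$, the set $X_z\subseteq A_z^0$ contains no monochromatic $K_k$ at all, although $\mu_z^0(X_z)\ge R^4/M>R/t$. This contradicts Lemma~\ref{lem:book}.
\end{proof}

It remains to put the pieces together and to prove the lower bound. The latter uses a familiar argument with the chromatic number (see~\cite{BEL,EFRS}).

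\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dfs}, Proposition~\ref{prop:host} applies with $T=P_n$. The graph $\chain{P_n}{k}$ is a sequence of $2n-1$ cliques of size $k$, each completely joined to the next. If its vertices are listed clique by clique, then any two vertices at most $k$ places apart are adjacent. So it contains $P_n^k$, and the upper bound follows.

For the lower bound, suppose that $\Gamma\to_q P_n^k$. Let $r=R_q(k+1)$, and let $S$ be the set of vertices of $\Gamma$ of degree at least $r-1$. The graph $\Gamma-S$ has maximum degree at most $r-2$, so it has a proper vertex colouring $\varphi$ with values in $[r-1]$. Fix a $q$-colouring of the edges of the complete graph on $[r-1]$ with no monochromatic $K_{k+1}$. Give each edge $xy$ of $\Gamma-S$ the colour of $\varphi(x)\varphi(y)$, and colour the other edges of $\Gamma$ arbitrarily. Then every monochromatic $K_{k+1}$ meets $S$. Since $P_n^k$ contains $\lfloor n/(k+1)\rfloor$ disjoint copies of $K_{k+1}$, we get $|S|\ge\lfloor n/(k+1)\rfloor\ge n/(2k+2)$. Therefore
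$$
|E(\Gamma)|\ge\frac{(r-1)|S|}{2}\ge\frac{r-1}{4(k+1)}\cdot n . \qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}

For trees, the role of depth-first search is played by the following result of Friedman and Pippenger~\cite{FP}. Here $N_F(A)$ is the set of vertices of $F$ that have a neighbour in $A$.

\begin{theorem}[\cite{FP}]\label{thm:FP}
Let $s\ge2$ and $d\ge1$. Let $F$ be a graph with at least one vertex such that $|N_F(A)|\ge(d+1)|A|$ for every $A\subseteq V(F)$ with $|A|\le 2s-2$. Then $F$ contains every tree with $s$ vertices and maximum degree at most $d$.
\end{theorem}

\begin{lemma}\label{lem:treethin}
Let $T$ be a tree with at least two and at most $n$ vertices, and with maximum degree at most $d$. If $n$ divides $N$ and $M\ge3(d+2)$, then every graph $F$ on $[N]$ with no copy of $T$ is $(n,M)$-thin.
\end{lemma}

\begin{proof}
Let $F_1=F$. As long as $F_\ell$ has a vertex, Theorem~\ref{thm:FP} provides a non-empty set $A_\ell\subseteq V(F_\ell)$ with $|A_\ell|\le 2n$ and $|N_{F_\ell}(A_\ell)|<(d+1)|A_\ell|$. Put $F_{\ell+1}=F_\ell-A_\ell$. The sets $A_\ell$ partition $[N]$. Merge consecutive sets $A_\ell$ into groups $W_1,\dots,W_m$, closing a group as soon as it has at least $n$ vertices. Then $|W_i|\le 3n$ for every $i$. Also $(m-1)n<N$, and so $m\le N/n$.

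Let $B_i$ be the union of $W_i$ and the sets $N_{F_\ell}(A_\ell)$ with $A_\ell\subseteq W_i$. Then $|B_i|\le(d+2)|W_i|\le Mn$. Given an edge of $F$, let $A_\ell$ be the first set that contains one of its ends. The edge belongs to $F_\ell$, so its other end lies in $N_{F_\ell}(A_\ell)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Root $T$ at a vertex $x_0$. We form a tree $T'$ whose nodes carry sets of vertices of $T$, called bags. One node has the bag $\{x_0\}$. For each vertex $y$ at odd depth there is a further node $y'$, whose bag is the (possibly empty) set of children of $y$. Every vertex at even depth lies in exactly one bag. For each $y$ at odd depth, join $y'$ by an edge $e_y$ to the node whose bag contains the parent of $y$. The tree $T'$ has at least two and at most $n$ nodes, its bags have size at most $\Delta$, and its maximum degree is at most $\Delta^2$.

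We have $T\boxtimes K_k\subseteq\chain{T'}{\Delta k}$. Indeed, the $k$ copies of a vertex $y$ at odd depth can be placed in the clique of the edge $e_y$, and the $k$ copies of a vertex at even depth can be placed in the clique of the node whose bag contains it.

Now apply Proposition~\ref{prop:host} with $\Delta k$ in place of $k$. There $M\ge 2^{32\Delta k}\ge3(\Delta^2+2)$, so Lemma~\ref{lem:treethin} shows that $T'$ satisfies the hypothesis of the proposition. We obtain a graph $\Gamma$ with at most $2^{C_q\Delta k}n$ edges such that $\Gamma\to_q\chain{T'}{\Delta k}$.
\end{proof}

\section{Remarks}

The lower bound in Theorem~\ref{thm:main} uses only the presence of many disjoint cliques. It therefore also shows that Theorem~\ref{thm:trees} gives the right order, $2^{\Theta(k)}n$, when $q$ and $\Delta$ are fixed. Similarly, $P_n^k\subseteq C_n^k\subseteq P_n^{2k}$ for the $k$th power of the cycle, so $\hat{r}_q(C_n^k)=2^{\Theta(k)}n$ for $n>2k$. The upper bound in Theorem~\ref{thm:main} holds for every graph with $n$ vertices and bandwidth at most $k$, since these are exactly the spanning subgraphs of $P_n^k$.

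Distel and Wood~\cite{DW} proved that a graph $H$ with $n$ vertices, treewidth at most $w$ and maximum degree at most $\Delta$ (where $w,\Delta\ge1$) is a subgraph of $T\boxtimes K_{O(w\Delta)}$ for some tree $T$ with $O(n)$ vertices and maximum degree $O(\Delta)$. Theorem~\ref{thm:trees} thus gives $\hat{r}_q(H)\le 2^{O(C_qw\Delta^2)}n$, a singly exponential form of the results of~\cite{KLWY,BKM}. Moreover, the host graph for $T\boxtimes K_k$ has maximum degree at most $2^{C_q\Delta k}$. That some bound depending only on $q$, $\Delta$ and $k$ is possible for this degree was proved by Horn, Milans and R\"odl~\cite{HMR}.

Two questions remain. The first is to find the base of the exponential in Theorem~\ref{thm:main}, already for two colours. The second concerns the number of colours. Our constant $C_q$ is exponential in $q$, because each application of the Cauchy--Schwarz inequality squares the density. On the other hand, the lower bound in Theorem~\ref{thm:main} is at most $q^{O(qk)}n$. We conjecture that $\hat{r}_q(P_n^k)\le q^{Cqk}n$ for an absolute constant $C$.

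\begin{thebibliography}{99}

\bibitem{AC} N.~Alon and F.~R.~K.~Chung, Explicit construction of linear sized tolerant networks, \emph{Discrete Math.} \textbf{72} (1988), 15--19.

\bibitem{Beck} J.~Beck, On size Ramsey number of paths, trees, and circuits.~I, \emph{J. Graph Theory} \textbf{7} (1983), 115--129.

\bibitem{BLS} C.~Beke, A.~Li and J.~Sahasrabudhe, The multicolour size Ramsey number of a path, arXiv:2511.16656.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser.~B} \textbf{102} (2012), 743--755.

\bibitem{BKM} S.~Berger, Y.~Kohayakawa, G.~S.~Maesaka, T.~Martins, W.~Mendon\c{c}a, G.~O.~Mota and O.~Parczyk, The size-Ramsey number of powers of bounded degree trees, \emph{J. London Math. Soc.} \textbf{103} (2021), 1314--1332.

\bibitem{BEL} S.~A.~Burr, P.~Erd\H{o}s and L.~Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} \textbf{1} (1976), 167--190.

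\bibitem{CJK} D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O.~Mota, D.~Reding and B.~Roberts, The size-Ramsey number of powers of paths, \emph{J. Graph Theory} \textbf{91} (2019), 290--299; arXiv:1707.04297.

\bibitem{DW} M.~Distel and D.~R.~Wood, Tree-partitions with bounded degree trees, arXiv:2210.12577.

\bibitem{DP} A.~Dudek and P.~Pra\l{}at, An alternative proof of the linearity of the size-Ramsey number of paths, \emph{Combin. Probab. Comput.} \textbf{24} (2015), 551--555.

\bibitem{Erd} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, The size Ramsey number, \emph{Period. Math. Hungar.} \textbf{9} (1978), 145--161.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

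\bibitem{FP} J.~Friedman and N.~Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} \textbf{7} (1987), 71--76.

\bibitem{HJK} J.~Han, M.~Jenssen, Y.~Kohayakawa, G.~O.~Mota and B.~Roberts, The multicolour size-Ramsey number of powers of paths, \emph{J. Combin. Theory Ser.~B} \textbf{145} (2020), 359--375.

\bibitem{HMR} P.~Horn, K.~G.~Milans and V.~R\"odl, Degree Ramsey numbers of closed blowups of trees, \emph{Electron. J. Combin.} \textbf{21} (2014), Paper~2.5.

\bibitem{HS} Z.~Hunter and B.~Sudakov, Induced Ramsey problems for trees and graphs with bounded treewidth, preprint, 2024.

\bibitem{KLWY} N.~Kam\v{c}ev, A.~Liebenau, D.~R.~Wood and L.~Yepremyan, The size Ramsey number of graphs with bounded treewidth, \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 281--293.

\bibitem{Kri} M.~Krivelevich, Long cycles in locally expanding graphs, with applications, \emph{Combinatorica} \textbf{39} (2019), 135--151.

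\bibitem{LPY} S.~Letzter, A.~Pokrovskiy and L.~Yepremyan, Size-Ramsey numbers of tight paths, arXiv:2507.01498.

\bibitem{Pok} A.~Pokrovskiy, Partitioning edge-coloured complete graphs into monochromatic paths and cycles, \emph{J. Combin. Theory Ser.~B} \textbf{106} (2014), 70--97.

\end{thebibliography}

\end{document}
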